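\documentclass[11pt]{article}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\m}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}

\title{\scshape From weakly interacting particles to the Dean--Kawasaki equation, path by path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularised Dean--Kawasaki equations are known to reproduce expectations of smooth observables of diffusing particles. We show that they reproduce the trajectories. We consider $N$ Brownian particles on a torus, with an arbitrary smooth mean-field interaction and an initial density bounded above and below. For every $A$, we construct a space-time white noise for which the spectrally truncated Dean--Kawasaki equation follows the empirical measure within $N^{-A}$ in a negative Sobolev norm, up to time $N^{A}$, with probability $1-N^{-A}$. No stability of the mean-field limit is assumed. The error is asymptotically that of the best approximation with the same Fourier modes. On bounded time intervals the coupling is adapted, and approximation to all orders extends to degenerate diffusions such as interacting active particles. For independent particles, the optimal adapted error on fixed Fourier modes is $\exp\{-(c+o(1))\log^2N\}$, with an explicit $c$. The main tool is a coupling of the two noises through Cholesky factors.
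\end{abstract}

\section{Introduction}

The Dean--Kawasaki equation~\cite{Dean,Kawasaki} is a continuum model for the density of a large but finite number $N$ of diffusing particles. For particles subject to a mean-field drift $F[\rho]$, it takes the form
\begin{equation}\label{e:formal}
\partial_t\rho=\Delta\rho-\nabla\cdot(F[\rho]\rho)-\sqrt{2/N}\,\nabla\cdot(\sqrt{\rho}\,\xi),
\end{equation}
where $\xi$ is a vector-valued space-time white noise. Its derivation rests on trading the $N$ Brownian forces for the single noise $\xi$, on the grounds that the two produce the same covariance. Taken literally, this gains nothing: the only martingale solutions of~\eqref{e:formal} are the empirical measures of the particles~\cite{KLvR1,KLvR2}, and the same holds for second-order dynamics~\cite{MvRZ}. The equation has to be regularised, and the basic question is in which sense it then still describes the particles.

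Cornalba, Shardlow and Zimmer~\cite{CSZ1,CSZ2} derived regularised models from independent and from weakly interacting Langevin particles. They compared the covariances of the two noises and proved well-posedness with high probability, but did not estimate the distance between the solution and the particles. Fehrman and Gess~\cite{FG1,FG2} developed a solution theory for correlated noise and recovered microscopic large deviation rate functions. The finer comparisons known to us are weak error estimates. Cornalba and Fischer~\cite{CF} obtained weak errors of arbitrary order in $N^{-1}$, up to a discretisation error, and their result was extended to interacting particles in~\cite{CFIR}. Fixed algebraic rates for positivity-preserving models are proved in~\cite{DKP,DJP}. For independent particles, Damnjanovi\'c, Djurdjevac and Perkowski~\cite{DDP} showed that a spectral regularisation has a superpolynomial weak error, uniformly in time. Independent active particles are treated in~\cite{CWZ}, with a weak error of first order in the mesh size.

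These results leave two gaps. Firstly, they compare expectations and not trajectories. As is pointed out in~\cite[Section~1]{CFIR}, the particles and the equation are not even defined on the same probability space. Secondly, for interacting particles they concern bounded time intervals, on which the system stays close to its deterministic limit. Yet the equation is used to simulate trajectories long after that limit has ceased to be valid, for instance in the study of clustering~\cite{WPSW}.

We address both points for the spectral Galerkin truncation $\rho$ of~\eqref{e:formal}. Let $\mu$ be the empirical measure, and let the number of retained modes lie between a power of $N$ and $o(N/\log N)$. We show that for every $A$ there are an index $s$ and a realisation of the white noise such that
\begin{equation}\label{e:headline}
\PP\Big(\sup_{t\le N^{A}}\|\mu_t-\rho_t\|_{H^{-s}}>N^{-A}\Big)\le N^{-A}
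\end{equation}
for large $N$. The interaction is smooth and otherwise arbitrary, so the mean-field limit may be unstable, critical or chaotic.

For comparison, take independent particles in equilibrium and an observable with nonzero third cumulant. By the Edgeworth expansion, no Gaussian model can be coupled to it with mean error $o(N^{-1})$, even at a single time. The classical strong diffusion approximation for population processes~\cite{Kurtz} has error $O(N^{-1}\log N)$.

\subsection{Weakly interacting particles on a $d$-dimensional torus}\label{ss:model}

We equip $\T^d=(\R/2\pi\Z)^d$ with the normalised Lebesgue measure. Let $F\in C^\infty(\T^d\times\T^d;\R^d)$, write $F[\nu](x):=\int F(x,y)\nu(\m y)$, and let $\Sigma$ be a constant $d\times d$ matrix. The particles obey
\begin{equation}\label{e:particles}
\m X_i=F[\mu_t](X_i)\,\m t+\sqrt2\,\Sigma\,\m\beta_i,\qquad \mu_t:=\frac1N\sum_{i=1}^N\delta_{X_i(t)},
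\end{equation}
where $\beta_1,\dots,\beta_N$ are independent Brownian motions in $\R^d$. The initial positions are deterministic; random ones are handled by conditioning.

Let $e_k(x):=e^{ik\cdot x}$ and $Q_r:=\{k\in\Z^d:|k|_\infty\le r\}$. We denote by $V_r$ the space of real trigonometric polynomials with spectrum in $Q_r$, with the $L^2$ norm $\|\cdot\|$, and by $\Pi_r$ the Fourier projection onto it. We write $\langle u,\varphi\rangle$ for the pairing of a distribution with a test function, and set
\[
\hat u(k):=\langle u,e_{-k}\rangle,\qquad \|u\|_{-s}^2:=\sum_{k\in\Z^d}(1+|k|^2)^{-s}|\hat u(k)|^2 .
\]
With $\mathcal L:=\nabla\cdot\Sigma\Sigma^{\top}\nabla$, the \emph{regularised Dean--Kawasaki model} with cut-off $K=K(N)$ is the It\^o equation
\begin{equation}\label{e:DK}
\m\rho=\big\{\mathcal L\rho-\Pi_K\nabla\cdot(F[\rho]\rho)\big\}\m t-\sqrt{2/N}\;\Pi_K\nabla\cdot\big(\sqrt\rho\,\Sigma\,\m W\big),\qquad \rho_0=\Pi_K\mu_0,
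\end{equation}
where $W$ is a cylindrical Wiener process on $L^2(\T^d;\R^d)$. As in~\cite{DDP}, the cut-off acts on the whole noise term. We do not modify the square root.

Equation~\eqref{e:DK} is a stochastic differential equation in $V_K$. It conserves mass, and its coefficients are bounded and locally Lipschitz on the set of strictly positive probability densities in $V_K$. For $\rho_0>0$ it therefore has a unique strong solution until $\min\rho_t$ reaches zero. If this happens, we freeze the solution. We call a coupling of~\eqref{e:particles} and~\eqref{e:DK} \emph{adapted} if $(\beta_i)_i$ and $W$ are Wiener processes with respect to a common filtration.

\begin{ass}\label{a:main}
We have $\Sigma=I$, and
\[
\ep_N:=K^{-1/2}+\big(K^d\log N/N\big)^{1/2}\longrightarrow0\qquad\text{as }N\to\infty .
\]
There is $\lambda_0\in(0,1)$, independent of $N$, such that $\Pi_K\mu_0$ and $\Pi_{2K}\mu_0$ take values in $[\lambda_0,\lambda_0^{-1}]$.
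\end{ass}

Up to the logarithm, the scaling only asks for more particles than modes. No independence or smoothness of the initial data is required. Under this scaling, Bernstein's inequality shows that independent samples from a positive H\"older density satisfy the assumption with probability $1-O(N^{-A})$, for every $A$.

\begin{rem}
The constants $c,C>0$ may depend on all fixed parameters, but never on $N$ or $K$. All estimates are meant for $N$ large enough. Sobolev exponents are denoted by $s$, and times by $t,t',t''$. We call a function \emph{$\lambda$-regular} if it takes values in $(\lambda,\lambda^{-1})$.
\end{rem}

\subsection{Outline of the paper}

Section~\ref{s:prelim} collects three tools. Subsection~\ref{ss:conv} gives a tail bound for stochastic convolutions. Subsection~\ref{ss:chol} contains the observation on which the paper rests. The covariance of the noise generated by a measure $\nu$ is the Toeplitz matrix $(\hat\nu(k-l))_{k,l}$. If the frequencies are listed in increasing order, then the Cholesky factor of this matrix, restricted to frequencies up to $r$, is a Lipschitz function of $\Pi_{2r}\nu$ alone (Lemma~\ref{l:chol}). Subsection~\ref{ss:density} shows that the coarse-grained particle density and the solution of~\eqref{e:DK} stay bounded above and below for polynomially long times. Unlike~\cite{CSZ2,CFIR}, we make no comparison with the mean-field limit, as propagation of chaos can fail on these time scales.

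Section~\ref{s:coupled} is devoted to the coupled system. In Subsection~\ref{ss:noise} we build the white noise from the Brownian motions of the particles, by matching the orthonormal trigonometric polynomials of $\mu_t$ with those of $\rho_t$. An error at frequency $2r$ then enters the noise at frequency $r$ with the small factor $(r^d/N)^{1/2}$. This is a pathwise counterpart of the gain in the weak error recursion of~\cite{CF}. Subsection~\ref{ss:error} turns it into an error estimate.

Section~\ref{s:main} contains the three main results.
\begin{itemize}
\item Theorem~\ref{t:main} states that $\rho$ is asymptotically a best $V_K$-valued approximation of the path $\mu$, in $H^{-s}$ for any $s>d/2$, on every polynomial time scale. It implies~\eqref{e:headline}. To reach long times, we synchronise the two systems by a feedback on finitely many modes, and then remove the feedback by Girsanov's theorem. This device comes from the ergodic theory of SPDEs~\cite{Hairer,Mattingly}; see~\cite{KS,HT} for its use in approximation problems. It applies here because the error to be corrected is superpolynomially small.
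\item Theorem~\ref{t:deg} gives approximation to all orders for degenerate $\Sigma$, on bounded time intervals.
\item Theorem~\ref{t:sharp} determines the optimal error on fixed modes for independent particles, among all adapted couplings.
\end{itemize}
The limits of the method are described in Remark~\ref{r:limits}.

\section{Preliminary results}\label{s:prelim}

The results of this section do not involve any coupling.

\subsection{Stochastic convolutions}\label{ss:conv}

Let $M$ be a continuous martingale in a Euclidean space, with $M_0=0$, and let $[M]$ be the trace of its quadratic variation. If $[M]\le a^2$, then
\begin{equation}\label{e:mart}
\PP\Big(\sup_t|M_t|\ge za\Big)\le2e^{-z^2/2},\qquad z\ge0,
\end{equation}
in any dimension; see~\cite{KSz} for inequalities of this kind. Indeed, the Hessian of $x\mapsto\cosh(\gamma|x|)$ is at most $\gamma^2\cosh(\gamma|x|)I$. Hence $\cosh(\gamma|M|)e^{-\gamma^2[M]/2}$ is a supermartingale, and one takes $\gamma=z/a$.

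\begin{lemma}\label{l:conv}
Let $A\ge1$ and $a\ge N^{-A}$. Let $M$ be a continuous martingale in a Euclidean space, with $M_0=0$ and $\m[M]\le N^A\m t$. Let $\mathcal A\ge0$ be a symmetric operator on that space, and let $J$ be a linear map into another Euclidean space, both of norm at most $N^A$. Set $Y_t:=\int_0^te^{-(t-t')\mathcal A}\m M_{t'}$. Suppose that, for each $t\le N^A$, the martingale $\int_0^{\cdot}Je^{-(t-t')\mathcal A}\m M_{t'}$ has quadratic variation at most $a^2$ on $[0,t]$. Then
\[
\PP\Big(\sup_{t\le N^A}|JY_t|>(1+z)a\Big)\le N^{C(A)}e^{-z^2/2},\qquad 0\le z\le\sqrt N .
\]
\end{lemma}

\begin{proof}
Take a time grid of mesh $\ell=N^{-n}$. By~\eqref{e:mart} and a union bound, the following hold outside an event of probability $N^{C(A,n)}e^{-z^2/2}$: we have $|JY_t|\le za$ at all grid points, $|M|\le N^{A+1}$ on $[0,N^A]$, and $M$ oscillates by at most $2(N^{A+1}\ell)^{1/2}$ on each grid interval. The identity $Y_t=M_t-\int_0^t\mathcal Ae^{-(t-t')\mathcal A}M_{t'}\m t'$ then gives $|Y|\le2N^{3A+1}$. Since $\m Y=-\mathcal AY\m t+\m M$, the oscillation of $JY$ on each grid interval is at most $a$ if $n=n(A)$ is large.
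\end{proof}

\subsection{Triangular factors of the noise covariance}\label{ss:chol}

We fix a real orthonormal basis of $V_K$ such that each $V_r$, $r\le K$, is spanned by an initial segment. For a probability measure $\nu$, let $G_\nu$ be the symmetric operator on $V_K$ defined by
\[
\langle G_\nu\varphi,\psi\rangle=\langle\nu,\varphi\psi\rangle=\langle\Pi_{2K}\nu,\varphi\psi\rangle .
\]
If $\Pi_{2K}\nu$ is $\lambda$-regular, then $\lambda\le G_\nu\le\lambda^{-1}$. In this case $G_\nu=L_\nu^{\top}L_\nu$ for a unique upper triangular $L_\nu$ with positive diagonal, which depends smoothly on $G_\nu$. We extend $L_\nu$ to complex-valued polynomials by linearity.

\begin{lemma}\label{l:chol}
Let $\Pi_{2K}\nu$ and $\Pi_{2K}\nu'$ be $\lambda$-regular. Then, for every integer $1\le r\le K$,
\[
\sum_{k\in Q_r}\|(L_\nu-L_{\nu'})e_k\|^2\le\lambda^{-3}(2r+1)^d\,\|\Pi_{2r}(\nu-\nu')\|^2 .
\]
\end{lemma}

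\begin{proof}
By triangularity, $L_\nu$ maps $V_r$ into itself, and its restriction to $V_r$ is the Cholesky factor of the corresponding leading block of $G_\nu$. Let $G(\gamma)$, $\gamma\in[0,1]$, interpolate linearly between the blocks of $G_{\nu'}$ and $G_\nu$, and let $L(\gamma)$ be its Cholesky factor. Differentiating $L^{\top}L=G$ in $\gamma$ gives
\[
H+H^{\top}=L^{-\top}\dot GL^{-1},\qquad H:=\dot LL^{-1}.
\]
As $H$ is triangular, $\|H\|_{\HS}\le\|H+H^{\top}\|_{\HS}\le\lambda^{-1}\|\dot G\|_{\HS}$. Therefore $\|\dot L\|_{\HS}\le\lambda^{-3/2}\|\dot G\|_{\HS}$. In the basis $\{e_k\}$ we find
\[
\|\dot G\|_{\HS}^2=\sum_{k,l\in Q_r}|\hat\nu(k-l)-\hat\nu'(k-l)|^2\le(2r+1)^d\|\Pi_{2r}(\nu-\nu')\|^2,
\]
and integration in $\gamma$ finishes the proof.
\end{proof}

\begin{rem}
The Hilbert--Schmidt perturbation bound for Cholesky factors is classical~\cite{Sun,Stewart}. What matters here is that a single factorisation satisfies it at all scales $r$ at once. The symmetric square root of $G_\nu$, in contrast, depends on all the modes of $\Pi_{2K}\nu$ even when it is applied to low frequencies.
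\end{rem}

\subsection{Density bounds on polynomial time scales}\label{ss:density}

We use the Gaussian bounds of Aronson~\cite{Aronson}, in the following periodised form. Let $p_t$ be the heat kernel on $\T^d$, and let $b$ be a measurable time-dependent vector field with $|b|\le\|F\|_\infty$. Then the fundamental solution of
\begin{equation}\label{e:FP}
\partial_t\bar f=\Delta\bar f-\nabla\cdot(b\bar f)
\end{equation}
over a time $t\le1$ lies between $C^{-1}p_{t/C}$ and $Cp_{Ct}$, where $C=C(d,\|F\|_\infty)$. We can thus fix $\lambda=\lambda(d,\|F\|_\infty,\lambda_0)\le\lambda_0/2$ such that
\begin{equation}\label{e:lambda}
2\lambda\le\bar f\le(2\lambda)^{-1}
\end{equation}
holds in two situations: one unit of time after starting from any probability density, and up to one unit of time after starting from a function with values in $[\lambda_0,\lambda_0^{-1}]$.

\begin{prop}\label{p:density}
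Let Assumption~\ref{a:main} hold, and let $A\ge1$. Each of the processes $\Pi_{2K}\mu$ and $\rho$ is $\lambda$-regular on $[0,N^A]$ with probability at least $1-\exp(-cN/K^d)$.
\end{prop}

\begin{proof}
Let $(\nu,R)$ be either $(\mu,2K)$ or $(\rho,K)$. Put $f:=\Pi_R\nu$ and $b:=F[\nu]$, and let $\sigma$ be the first time at which $f$ is not $\lambda$-regular. As $\nu$ is a probability measure, all spatial derivatives of $b$ obey deterministic bounds. Up to time $\sigma$, we have in both cases
\[
\m f=\{\Delta f-\nabla\cdot\Pi_R(b\nu)\}\m t+\m M,\qquad \m[\langle M,\varphi\rangle]=\frac2N\langle\nu,|\nabla\varphi|^2\rangle\,\m t\quad(\varphi\in V_R).
\]
We stop the martingale $M$ at $\sigma$.

\emph{Local mass bounds.} The Fej\'er kernel $\Phi_R\in V_R$ is nonnegative, has integral one, and exceeds $cR^d$ on the ball of radius $1/R$. Up to time $\sigma$ we have $\Phi_R*\nu=\Phi_R*f\le\lambda^{-1}$, so every ball of radius $1/R$ has $\nu$-mass at most $CR^{-d}$. Take a smooth even Fourier multiplier at scale $R$ which equals one on $Q_{2R}$. Its kernel satisfies $|\chi(x)|\le CR^d(1+R|x|)^{-d-1}$, and hence $|\chi|*\nu\le C$. For $\psi\in V_{2R}$ we have $\psi=\chi*\psi$, which gives $\langle\nu,|\psi|\rangle\le C\|\psi\|_{L^1}$. We apply this to $|\nabla\varphi|^2$ and to the translates of the Dirichlet kernel $D_R:=\sum_{k\in Q_R}e_k$, and obtain
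\begin{equation}\label{e:MZ}
\langle\nu,|\nabla\varphi|^2\rangle\le C\|\nabla\varphi\|^2\quad(\varphi\in V_R),\qquad\|\Pi_R(b\nu)\|_\infty\le C(\log R)^d .
\end{equation}

\emph{The stochastic convolution.} Let $Z_t:=\int_0^te^{(t-t')\Delta}\m M_{t'}$. By~\eqref{e:MZ}, the quadratic variation associated with $Z_t(x)$ is at most
\[
\frac CN\int_0^\infty\|\nabla e^{t'\Delta}D_R\|^2\,\m t'\le\frac{CR^d}{N}.
\]
By Bernstein's inequality for trigonometric polynomials, $\|Z_t\|_\infty$ is at most twice the maximum of $|Z_t|$ over a fixed grid of $CR^d$ points. We apply Lemma~\ref{l:conv} at each of these points. For any fixed $\ep\in(0,1)$, we get
\begin{equation}\label{e:Z}
\sup_{t\le N^A}\|Z_t\|_\infty\le\ep
\end{equation}
outside an event of probability $N^C\exp(-c\ep^2N/R^d)$. The factor $N^C$ can be absorbed because $\ep_N\to0$.

\emph{Comparison with a Fokker--Planck equation.} Fix a realisation satisfying~\eqref{e:Z} and a time $t\le\sigma\wedge N^A$. Let $t_0:=\max(t-1,0)$, and let $\bar f$ solve~\eqref{e:FP} on $[t_0,t]$ with $\bar f_{t_0}=f_{t_0}$. Then $\bar f_t$ satisfies~\eqref{e:lambda}, and $\bar f$ is bounded by a constant on $[t_0,t]$. The difference $y:=f-\bar f$ obeys
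\[
y_{t'}=Z_{t'}-e^{(t'-t_0)\Delta}Z_{t_0}-\int_{t_0}^{t'}e^{(t'-t'')\Delta}\nabla\cdot w_{t''}\,\m t'',\qquad w:=\Pi_R(b\nu)-b\bar f .
\]
With $n:=\lfloor R/2\rfloor$, we split
\[
w=\Pi_n(by)+\Pi_n\big(b(\nu-f)\big)+(1-\Pi_n)w .
\]
The Fourier coefficients of $\nu-f$ vanish on $Q_R$ and are bounded by one. As $b$ is smooth, the second term is $O(R^{-1})$ in $L^\infty$. For the other two terms we use the standard estimates
\[
\|e^{t\Delta}\nabla\cdot w\|_{C^{1/2}}\le Ct^{-3/4}\|w\|_\infty\quad(t\le1),\qquad \|(1-\Pi_n)\psi\|_\infty\le Cn^{-1/2}(\log n)^d\|\psi\|_{C^{1/2}} .
\]
The latter also shows that $\Pi_n\colon C^{1/2}\to L^\infty$ is bounded uniformly in $n$. Since $\|w\|_\infty\le C(\log R)^d$ by~\eqref{e:MZ}, we arrive at
\[
\|y_{t'}\|_\infty\le2\ep+CR^{-1/3}+C\int_{t_0}^{t'}(t'-t'')^{-3/4}\|y_{t''}\|_\infty\,\m t'' .
\]
The singular Gronwall inequality~\cite[Lemma~7.1.1]{Henry} gives $\|y_t\|_\infty\le C(\ep+R^{-1/3})$. This is less than $\lambda$ if $\ep$ is a small constant and $N$ is large. By~\eqref{e:lambda}, $f_t$ is then $\lambda$-regular. Taking $t=\sigma\wedge N^A$ shows that $\sigma>N^A$.
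\end{proof}

\section{Evolution of the coupled system}\label{s:coupled}

We now construct the noise of~\eqref{e:DK} from that of~\eqref{e:particles}, and estimate the resulting error.

\subsection{Noise comparison}\label{ss:noise}

In this subsection $\Sigma$ is arbitrary, and $\lambda$ is any constant for which $\Pi_K\mu_0$ and $\Pi_{2K}\mu_0$ are $\lambda$-regular. We regard $\beta=(\beta_i)_i$ as $d$ independent Brownian motions in $\R^N$. The operators below act on each of the $d$ components separately.

For a configuration $X$ with empirical measure $\mu$, and a positive density $\rho\in V_K$, define
\[
E_X\colon V_K\to\R^N,\quad\varphi\mapsto N^{-1/2}(\varphi(X_i))_{i=1}^N,\qquad\qquad E_\rho\colon V_K\to L^2,\quad\varphi\mapsto\sqrt\rho\,\varphi .
\]
Then $E_X^*E_X=G_\mu$ and $E_\rho^*E_\rho=G_\rho$. If these operators are invertible, the maps
\[
U_X:=E_XL_\mu^{-1},\qquad U_\rho:=E_\rho L_\rho^{-1}
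\]
are isometries. As long as $\Pi_{2K}\mu$ is $\lambda$-regular, $\m B:=U_X^*\m\beta$ therefore defines a standard Brownian motion in $(V_K)^d$. We have $E_X^*\m\beta=L_\mu^{\top}\m B$, and the It\^o formula gives
\begin{equation}\label{e:mu}
\m\Pi_K\mu=\big\{\mathcal L\Pi_K\mu-\Pi_K\nabla\cdot(F[\mu]\mu)\big\}\m t-\sqrt{2/N}\,\nabla\cdot(\Sigma L_\mu^{\top}\m B).
\end{equation}
Fix an integer $0\le\kappa\le K$, and consider the equation
\begin{equation}\label{e:rho}
\m\rho=\big\{\mathcal L\rho-\Pi_K\nabla\cdot(F[\rho]\rho)+\kappa^2\Pi_\kappa(\mu-\rho)\big\}\m t-\sqrt{2/N}\,\nabla\cdot(\Sigma L_\rho^{\top}\m B),
\end{equation}
with $\rho_0=\Pi_K\mu_0$. Its coefficients are locally Lipschitz in $\rho>0$. It thus has a unique solution, of mass one, up to
\begin{equation}\label{e:tau}
\tau:=\inf\{t\ge0:\ \Pi_{2K}\mu_t\text{ or }\rho_t\text{ is not $\lambda$-regular}\}.
\end{equation}
Finally, let $\widetilde W$ be a cylindrical Wiener process independent of $\beta$, and set
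\begin{equation}\label{e:W}
\m W:=U_\rho\,\m B+(1-U_\rho U_\rho^*)\,\m\widetilde W\quad\text{before }\tau,\qquad\m W:=\m\widetilde W\quad\text{after }\tau .
\end{equation}

\begin{prop}\label{p:noise}
The process $W$ is a cylindrical Wiener process in the filtration of $(\beta,\widetilde W)$, and $\Pi_K(\sqrt\rho\,\m W)=L_\rho^{\top}\m B$ up to time $\tau$. In particular, if $\kappa=0$, then $\rho$ coincides on $[0,\tau]$ with the solution of~\eqref{e:DK} driven by $W$.
\end{prop}

\begin{proof}
The operator $U_\rho U_\rho^*$ is an orthogonal projection. The covariance of $\m W$ is therefore $\{U_\rho U_\rho^*+(1-U_\rho U_\rho^*)\}\m t=I\,\m t$, and L\'evy's characterisation applies. Moreover,
\[
\Pi_K(\sqrt\rho\,\m W)=E_\rho^*\m W=L_\rho^{\top}U_\rho^*\m W=L_\rho^{\top}\m B.\qedhere
\]
\end{proof}

\begin{rem}
Proposition~\ref{p:noise} takes the place of the comparison of covariances in~\cite{CSZ2}. Coupling two diffusions through square roots of their covariances is a standard technique. Couplings between particle noises and white noise, based on optimal transport, appear in~\cite{FGM} for Landau-type systems. The feature of~\eqref{e:W} that we exploit is its triangular structure in frequency.
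\end{rem}

We split the error into resolved and unresolved parts,
\[
u:=\mu-\rho=v+g,\qquad v:=\Pi_K\mu-\rho,\qquad g:=(1-\Pi_K)\mu .
\]
Subtracting~\eqref{e:rho} from~\eqref{e:mu}, we obtain $v_0=0$ and, up to time $\tau$,
\begin{equation}\label{e:v}
\m v=\big\{\mathcal Lv-\kappa^2\Pi_\kappa v-\Pi_K\nabla\cdot(F[\mu]u+F[u]\rho)\big\}\m t+\m M .
\end{equation}
The Fourier coefficients of the $V_K$-valued martingale $M$ satisfy
\begin{equation}\label{e:ak}
\m[\hat M(k)]=\frac2N|\Sigma^{\top}k|^2a_k\,\m t,\qquad a_k:=\|(L_\mu-L_\rho)e_k\|^2 .
\end{equation}
For $j\ge0$ with $2^j<2K$, let $\mathcal D_j:=\{k\in Q_K:2^{j-1}<|k|_\infty\le2^j\}$. These shells cover $Q_K\setminus\{0\}$. Lemma~\ref{l:chol} with $r=2^j\wedge K$ gives, for $s>d/2$ and before time $\tau$,
\begin{equation}\label{e:shell}
\sum_{k\in\mathcal D_j}(1+|k|^2)^{-s}a_k\le C2^{j(d-2s)}\|\Pi_{2^{j+1}}u\|^2\le C2^{jd}\|u\|_{-s}^2 .
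\end{equation}
The power of $2^j$ on the right does not depend on $s$. This is what allows us to close the estimates in arbitrarily weak norms.

\subsection{The error estimate}\label{ss:error}

We return to Assumption~\ref{a:main}, with $\lambda$ as in~\eqref{e:lambda}. For $s>d/2$, the truncation error is
\[
\mathcal T_s(t):=\sup_{t'\le t}\|(1-\Pi_K)\mu_{t'}\|_{-s}=\sup_{t'\le t}\,\min_{f\in V_K}\|\mu_{t'}-f\|_{-s}.
\]

\begin{lemma}\label{l:trunc}
For all $t\geq0$, we have $cN^{-2s}\le\mathcal T_s(t)\le CK^{d/2-s}$.
\end{lemma}

\begin{proof}
The upper bound follows from $|\hat\mu(k)|\le1$. For the lower bound, let $R:=N^2$. The Fej\'er kernel is nonnegative and has Fourier coefficients in $[0,1]$, so
\[
\sum_{k\in Q_R}|\hat\mu(k)|^2\ge\langle\mu,\Phi_R*\mu\rangle\ge\Phi_R(0)/N\ge N .
\]
The modes in $Q_K$ contribute at most $(2K+1)^d\le N-1$. Those in $Q_R\setminus Q_K$ thus contribute at least one, and each has weight at least $cN^{-4s}$ in $\|\cdot\|_{-s}^2$.
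\end{proof}

\begin{prop}\label{p:error}
Let Assumption~\ref{a:main} hold, and let $s>d/2$ and $A\ge1$. There is $\kappa_0=\kappa_0(d,F,s)$ with the following property. Suppose that either \emph{(a)} $\kappa=0$ and $T>0$ is fixed, or \emph{(b)} $\kappa\ge\kappa_0$ is fixed and $T=N^A$. Then, with probability at least $1-N^{-A}$,
\[
\|v_t\|_{-s}\le C\ep_N\mathcal T_s(t)\qquad\text{for all }t\le T\wedge\tau .
\]
\end{prop}

\begin{proof}
Let $S_t:=\exp\{t(\Delta-\kappa^2\Pi_\kappa)\}$.

\emph{The stochastic term.} Let $\eta$ range over the integer powers of two between the lower bound and twice the upper bound of Lemma~\ref{l:trunc}. There are $O(\log N)$ such values. Define
\[
\tau_\eta:=\tau\wedge\inf\{t:\|u_t\|_{-s}\ge2\eta\},\qquad Y^\eta_t:=\int_0^tS_{t-t'}\one_{\{t'<\tau_\eta\}}\m M_{t'} .
\]
By~\eqref{e:ak} and~\eqref{e:shell}, the quadratic variation in $H^{-s}$ associated with $Y^\eta_t$ is at most
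\begin{multline*}
\frac2N\int_0^{t\wedge\tau_\eta}\sum_{k\in Q_K}\frac{|k|^2e^{-2|k|^2(t-t')}}{(1+|k|^2)^{s}}\,a_k(t')\,\m t'\\
\le\frac{C\eta^2}N\sum_{2^j<2K}2^{jd}\int_0^\infty4^je^{-c4^jt'}\m t'\le\frac{CK^d\eta^2}N .
\end{multline*}
We apply Lemma~\ref{l:conv}, with a larger value of $A$ and with $z$ a large multiple of $\sqrt{\log N}$. With probability at least $1-N^{-A}$, we obtain
\begin{equation}\label{e:Y}
\sup_{t\le T}\|Y^\eta_t\|_{-s}\le C\ep_N\eta\qquad\text{for all these }\eta .
\end{equation}

\emph{The drift.} Let $w:=F[\mu]u+F[u]\rho$. Multiplication by $F[\mu]$ is bounded on $H^{-s-1/2}$, uniformly in $\mu$. In addition, $\|F[u]\|_\infty\le C\|u\|_{-s-1/2}$ and $\rho$ is a probability density. As $g$ has no modes in $Q_K$, it follows that
\[
\|w\|_{-s-1/2}\le C\|u\|_{-s-1/2}\le C\big(\|v\|_{-s}+K^{-1/2}\|g\|_{-s}\big).
\]
The inequality $|k|^2+\kappa^2\one_{Q_\kappa}(k)\ge(|k|^2+\kappa^2)/2$ gives
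\[
\|S_t\nabla\cdot w\|_{-s}\le Ct^{-3/4}e^{-\kappa^2t/2}\|w\|_{-s-1/2},\qquad t>0 .
\]
The constants in these two estimates depend only on $d$, $F$ and $s$.

\emph{Conclusion.} Fix a realisation satisfying~\eqref{e:Y} and a time $t\le T\wedge\tau$. Choose $\eta$ such that $\mathcal T_s(t)\le\eta<2\mathcal T_s(t)$. For $t'\le t\wedge\tau_\eta$, the mild form of~\eqref{e:v} yields
\[
\|v_{t'}\|_{-s}\le C\ep_N\eta+C(d,F,s)\int_0^{t'}\frac{e^{-\kappa^2(t'-t'')/2}}{(t'-t'')^{3/4}}\big(\|v_{t''}\|_{-s}+\ep_N\eta\big)\,\m t'' .
\]
In case (a) we use the singular Gronwall inequality. In case (b) the kernel, including its prefactor, has integral at most $C'(d,F,s)\kappa^{-1/2}$. We choose $\kappa_0$ so that this is at most $1/2$, and take the supremum over $t'$. In both cases we get $\|v\|_{-s}\le C\ep_N\eta<\eta$ on $[0,t\wedge\tau_\eta]$. Hence $\|u\|_{-s}<2\eta$ on this closed interval. Since $u$ is continuous in $H^{-s}$, we conclude that $\tau_\eta\ge t$, and the claim follows.
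\end{proof}

\section{Pathwise accuracy of the regularised model}\label{s:main}

\subsection{Approximation on all polynomial time scales}

We can now prove the main result.

\begin{theorem}[Pathwise approximation]\label{t:main}
Let Assumption~\ref{a:main} hold, and let $s>d/2$ and $A\ge1$. Suppose that either
\begin{itemize}
\item[\emph{(a)}] $T>0$ is fixed, or
\item[\emph{(b)}] $T=N^A$, and $K\ge N^\delta$ for some fixed $\delta>0$.
\end{itemize}
For $N$ large, there is a cylindrical Wiener process on an extension of the probability space of the particles with the following property. With probability at least $1-N^{-A}$, the solution $\rho$ of~\eqref{e:DK} driven by this process is $\lambda$-regular on $[0,T]$ and satisfies
\begin{equation}\label{e:main}
\|\rho_t-\Pi_K\mu_t\|_{-s}\le C\ep_N\mathcal T_s(t)\qquad\text{for all }t\le T .
\end{equation}
On the same event,
\begin{equation}\label{e:best}
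\sup_{t\le T}\|\mu_t-\rho_t\|_{-s}\le(1+C\ep_N^2)\,\sup_{t\le T}\,\min_{f\in V_K}\|\mu_t-f\|_{-s}\le CK^{d/2-s}.
\end{equation}
In case \emph{(a)}, the coupling is adapted and does not depend on $s$, $A$ or $T$.
\end{theorem}

\begin{proof}
Estimate~\eqref{e:best} follows from~\eqref{e:main}, the orthogonality of $\Pi_K$ in $H^{-s}$, and Lemma~\ref{l:trunc}. In case (a), we take $\kappa=0$ and combine Propositions~\ref{p:density}, \ref{p:noise} and~\ref{p:error}, the last one with $A+1$ in place of $A$. We turn to case (b).

\emph{The feedback as a shift of the noise.} Choose $s'$ such that $\delta(2s'-d)\ge3A+4$. Fix $\kappa\geq1$ so large that Proposition~\ref{p:error}(b) applies to both $s$ and $s'$. For the rest of the proof, $\rho$ denotes the solution of~\eqref{e:rho}, and $W$ is given by~\eqref{e:W}. Set
\begin{align*}
\tau'&:=T\wedge\tau\wedge\inf\{t:\|v_t\|_{-s'}\ge K^{d/2-s'}\},\\
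h_t&:=-\sqrt{N/2}\,\kappa^2\rho_t^{-1/2}\,\nabla\Delta^{-1}\Pi_\kappa v_t\,\one_{\{t<\tau'\}},
\end{align*}
where $\Delta^{-1}$ is well defined because $v$ has mean zero. Before $\tau'$ we have
\[
-\sqrt{2/N}\,\Pi_K\nabla\cdot(\sqrt\rho\,h)=\kappa^2\Pi_\kappa(\mu-\rho).
\]
By Proposition~\ref{p:noise}, $\rho$ therefore solves~\eqref{e:DK} on $[0,\tau']$, with $W$ replaced by $W^*:=W+\int_0^\cdot h\,\m t$. The shift satisfies the deterministic bound
\[
\int_0^T\|h_t\|^2\m t\le CN^{A+1}K^{d-2s'}\le N^{-2A-2}.
\]
By Girsanov's theorem, $W^*$ is a cylindrical Wiener process under an equivalent probability measure $\QQ$. The relative entropy of $\PP$ with respect to $\QQ$ equals $\frac12\E\int_0^T\|h_t\|^2\m t$, so Pinsker's inequality gives
\begin{equation}\label{e:TV}
|\PP(\Gamma)-\QQ(\Gamma)|\le N^{-A-1}\qquad\text{for every event }\Gamma .
\end{equation}
Let $\rho^*$ be the solution of~\eqref{e:DK} driven by $W^*$ under $\QQ$. Pathwise uniqueness gives $\rho^*=\rho$ on $[0,\tau']$.

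\emph{The stopping time equals $T$.} Consider the event on which $\Pi_{2K}\mu$ and $\rho^*$ are $\lambda$-regular on $[0,T]$, and on which the estimate of Proposition~\ref{p:error} holds for both $s$ and $s'$. We apply Proposition~\ref{p:density} to $\mu$ under $\PP$ and to $\rho^*$ under $\QQ$, and Proposition~\ref{p:error} with $A+1$ in place of $A$. Together with~\eqref{e:TV}, they show that this event has $\PP$-probability at least $1-5N^{-A-1}$.

On this event we have $\tau'<\tau$, since $\rho_{\tau'}=\rho^*_{\tau'}$. By Lemma~\ref{l:trunc}, we also have $\|v_{\tau'}\|_{-s'}\le C\ep_NK^{d/2-s'}<K^{d/2-s'}$. Hence $\tau'=T$, and~\eqref{e:main} holds for $\rho^*$.

\emph{Removing the shift.} Regard the pair $(W^*,\rho^*)$ as a random element of the Polish space $C([0,T];H^{-d}(\T^d;\R^d)\times V_K)$. By~\eqref{e:TV}, its laws under $\PP$ and $\QQ$ can be coupled so as to agree with probability at least $1-N^{-A-1}$. The transfer theorem~\cite[Theorem~6.10]{Kallenberg} realises this coupling on an extension of the original space, equipped with $\PP$. We obtain a pair $(W^\circ,\rho^\circ)$ which has the $\QQ$-law of $(W^*,\rho^*)$, and which equals $(W^*,\rho^*)$ outside an event of probability $N^{-A-1}$.

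Thus $W^\circ$ is a cylindrical Wiener process. As the strong solution is a measurable function of the noise, $\rho^\circ$ is the solution of~\eqref{e:DK} driven by $W^\circ$. It has the required properties with probability at least $1-6N^{-A-1}\ge1-N^{-A}$.
\end{proof}

\begin{cor}\label{c:all}
Let Assumption~\ref{a:main} hold with $K\ge N^\delta$, and let $A\geq1$ and $s>d/2+A/\delta$. Then there is a coupling for which~\eqref{e:headline} holds. Moreover, every $1$-Lipschitz functional $\Psi$ on $C([0,N^A];H^{-s})$ satisfies
\[
|\E\Psi(\mu)-\E\Psi(\rho)|\le CN^{-A}.
\]
\end{cor}

\begin{proof}
The first claim follows from~\eqref{e:best}. The second follows from the first, since the probability measures form a bounded subset of $H^{-s}$.
\end{proof}

\begin{rem}
By Corollary~\ref{c:all}, a limit theorem for smooth observables of $\mu$, with polynomial rescalings of time and amplitude, holds for $\rho$ as well, and conversely. This includes regimes in which the empirical measure is random at leading order. An example is the Brownian motion of the synchronisation centre of mean-field rotators on the time scale $N$~\cite{BGP}. We do not claim that the coupling in case (b) is adapted.
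\end{rem}

\subsection{Degenerate dynamics}

The construction of Subsection~\ref{ss:noise} does not use ellipticity. We now allow any $\Sigma$. As in~\cite{CSZ2}, we work under a scaling $N\approx K^\theta$ with $\theta$ large, and we make no attempt to optimise $\theta$.

\begin{theorem}[Degenerate noise]\label{t:deg}
Let $\Sigma$ be arbitrary, and let $K=\lfloor N^{1/\theta}\rfloor$ with $\theta>6d+8$. Assume that $\|\mu_0-f_0\|_{-d-2}\le N^{-1/4}$ for a fixed smooth probability density $f_0>0$. For every $T>0$, there is an adapted coupling such that, for every $s>d/2+1$,
\[
\PP\Big(\sup_{t\le T}\|\mu_t-\rho_t\|_{-s}>CK^{d/2+1-s}\Big)\le e^{-c\sqrt N}.
\]
\end{theorem}

\begin{proof}
We use two facts. The first is the standard commutator estimate
\begin{equation}\label{e:comm}
|(z,\nabla\cdot(bz))_{H^{-s}}|\le C\|z\|_{-s}^2,\qquad z\in H^{1-s},
\end{equation}
where $C$ depends on $s$ and on finitely many derivatives of $b$. For the second, let $y\ge0$ be an It\^o process with martingale part $m$, and let $\eta>0$. Suppose that, up to a stopping time bounded by $T$,
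\begin{equation}\label{e:gron}
y_0\le\eta,\qquad\m y\le C(y+\eta)\m t+\m m,\qquad\m[m]\le CN^{-1/2}(y+\eta)^2\m t .
\end{equation}
Then $\m\log(y+\eta)\le C\m t+(y+\eta)^{-1}\m m$. By~\eqref{e:mart}, we have $y\le C\eta$ up to the stopping time, outside an event of probability $2e^{-c\sqrt N}$.

\emph{Density bounds.} Let $(\nu,P)$ be either $(\mu,1)$ or $(\rho,\Pi_K)$, where $\rho$ solves~\eqref{e:DK}, and let $b:=F[\nu]$. For each realisation, let $f$ solve $\partial_tf=\mathcal Lf-\nabla\cdot(bf)$ with initial datum $f_0$. This process is adapted. By the Feynman--Kac formula, on $[0,T]$ it obeys deterministic bounds in every $C^n$, as well as $2\lambda\le f\le(2\lambda)^{-1}$ for some $\lambda=\lambda(f_0,F,T)$. The difference $z:=\nu-Pf$ satisfies
\[
\m z=\big\{\mathcal Lz-P\nabla\cdot(bz)+P\nabla\cdot(b(1-P)f)\big\}\m t+\m M',\qquad\m[\hat M'(k)]\le C|k|^2N^{-1}\m t,
\]
in the second case for as long as $\rho$ is positive. We apply the It\^o formula to $y:=\|z\|_{-d-2}^2$, which is legitimate since $z\in H^{-d}$. We use $\mathcal L\le0$, estimate~\eqref{e:comm}, and the bound $\|(1-P)f\|^2\le CN^{-1}$, which holds because $f$ is smooth. This gives
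\[
\m y\le C(y+N^{-1})\m t+\m m,\qquad\m[m]\le CN^{-1}y\,\m t,
\]
so~\eqref{e:gron} holds with $\eta=N^{-1/2}$. Outside an event of probability $2e^{-c\sqrt N}$, we deduce that
\[
\|\Pi_{2K}z\|_\infty\le CK^{3d/2+2}\|z\|_{-d-2}\le CK^{3d/2+2}N^{-1/4},
\]
which tends to zero since $\theta>6d+8$. In addition, $\Pi_{2K}Pf-f$ tends to zero uniformly. Hence $\Pi_{2K}\nu$ is $\lambda$-regular at time zero and, outside this event, on all of $[0,T]$.

\emph{The error.} We use the coupling of Subsection~\ref{ss:noise} with $\kappa=0$ and with the present $\lambda$. By the previous step, $\PP(\tau\le T)\le4e^{-c\sqrt N}$. Let $y:=\|v\|_{-s}^2$ and $\eta:=K^{d+2-2s}$. Then $\|g\|_{1-s}^2\le C\eta$, and therefore
\[
\|u\|_{-s}^2+\|\nabla\cdot(F[\mu]g+F[u]\rho)\|_{-s}^2\le C(y+\eta).
\]
The remaining transport term $\nabla\cdot(F[\mu]v)$ in~\eqref{e:v} is controlled by~\eqref{e:comm}. By~\eqref{e:ak} and~\eqref{e:shell}, the quadratic variation of $M$ in $H^{-s}$ grows at rate at most
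\[
CK^{d+2}N^{-1}\|u\|_{-s}^2\le CN^{-1/2}(y+\eta).
\]
The It\^o formula now gives~\eqref{e:gron} up to time $T\wedge\tau$, and the claim follows.
\end{proof}

\begin{rem}
Since $s$ is arbitrary, Theorem~\ref{t:deg} gives every algebraic order in $N$. It covers active Brownian particles on $\T^2\times\T$, with $\Sigma=\mathrm{diag}(0,0,1)$ and any smooth interaction or alignment. The weak estimate of~\cite{CWZ} concerns the non-interacting case, and holds under a milder scaling assumption. The theorem also covers the second-order Langevin system of~\cite{CSZ2} if the momentum lives on a torus and the kinetic energy is a smooth periodic function.
\end{rem}

\subsection{The optimal rate}

On a fixed set of modes, Theorem~\ref{t:main}(a) with $K\geq N^\delta$ gives an error smaller than any power of $N$. By analogy with deterministic spectral methods, one might expect it to be exponentially small in $K$. This is false for every adapted coupling, already for independent particles.

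\begin{theorem}[Optimal adapted coupling]\label{t:sharp}
Let Assumption~\ref{a:main} hold with $F=0$ and $K=\lfloor N^{1/\theta}\rfloor$, where $\theta>d$. Fix $T>0$ and an integer $R\ge1$, and let
\[
\mathcal E_N:=\inf\ \E\int_0^T\|\Pi_R(\mu_t-\rho_t)\|^2\,\m t,
\]
where the infimum is taken over all adapted couplings. Then
\[
\lim_{N\to\infty}\frac{\log\mathcal E_N}{(\log N)^2}=-\frac{2\theta-d}{2\theta^2\log2},
\]
and this rate is attained by the coupling of Proposition~\ref{p:noise} with $\kappa=0$.
\end{theorem}

\begin{proof}
Consider any adapted coupling; no constant below depends on its choice. Let $u:=\mu-\rho$, define $\tau$ by~\eqref{e:tau}, and set
\[
I(r,t):=\E\int_0^{t\wedge\tau}\|\Pi_ru_{t'}\|^2\,\m t' .
\]
Proposition~\ref{p:density} gives $\PP(\tau\le T)\le\pi_N:=\exp(-N^c)$, which is negligible on the scale of the statement. As $|\hat u(k)|\le2$, it suffices to estimate $I(R,T)$.

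Let $Q_r^*:=Q_r\setminus\{0\}$ and $\omega_{kl}:=k\cdot l/(|k||l|)$. We have $\hat u(0)=0$. For $k\in Q_K^*$, we have $\hat u_0(k)=0$ and, up to time $\tau$,
\[
\m\hat u(k)=-|k|^2\hat u(k)\,\m t+\sqrt{2/N}\,|k|\,\m(m_k-m_k').
\]
Here $m_k$ and $m_k'$ are complex martingales, coming from~\eqref{e:particles} and~\eqref{e:DK} respectively, with
\begin{equation}\label{e:brackets}
\m[m_k,\overline{m_l}]=\omega_{kl}\,\hat\mu(k-l)\,\m t,\qquad\m[m'_k,\overline{m'_l}]=\omega_{kl}\,\hat\rho(k-l)\,\m t .
\end{equation}
The mixed brackets are absolutely continuous by the Kunita--Watanabe inequality. We write $\m[m_k-m_k']=a_k\,\m t$, which agrees with~\eqref{e:ak} for the coupling of Proposition~\ref{p:noise}. The It\^o formula gives
\begin{equation}\label{e:energy}
\frac1N\,\E\int_0^{t\wedge\tau}a_k\,\m t'=\E\int_0^{t\wedge\tau}|\hat u_{t'}(k)|^2\,\m t'+\frac{\E|\hat u_{t\wedge\tau}(k)|^2}{2|k|^2}.
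\end{equation}
We also record an elementary computation. Let $\alpha>1$, let $(r_j)$ be an increasing sequence with $c\alpha^j\le r_j\le C\alpha^j$, and let $n$ be the first index with $r_n>K$. Then $n=\log K/\log\alpha+O(1)$, and
\begin{equation}\label{e:sum}
\sum_{j<n}\log\frac{r_j^d}N=-\frac{2\theta-d}{2\theta^2\log\alpha}(\log N)^2+O(\log N).
\end{equation}

\emph{Upper bound.} For the coupling of Proposition~\ref{p:noise}, identity~\eqref{e:energy} and Lemma~\ref{l:chol} give
\[
I(r,T)\le Cr^dN^{-1}I(2r,T),\qquad 1\le r\le K .
\]
We iterate this along $r_j=2^jR$, and use the trivial bound $I(2K,T)\le CK^d$ at the last step. The upper bound then follows from~\eqref{e:sum} with $\alpha=2$.

\emph{A reverse inequality.} At almost every time before $\tau$, the density of the joint bracket of the martingales $m_k$ and $m_k'$ is a nonnegative Hermitian matrix. It is thus the Gram matrix of some vectors $x_k$ and $x_k'$, and $a_k=|x_k-x_k'|^2$. For $r\le K$, let $\mathsf X$ and $\mathsf X'$ be the matrices with columns $x_k$ and $x'_k$, where $k\in Q_r^*$. For complex coefficients $z_k$, we have
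\[
\sum_{k,l\in Q_r^*}z_k\overline{z_l}\,\omega_{kl}\,\hat\mu(k-l)=\Big\langle\Pi_{2K}\mu,\Big|\sum_{k\in Q_r^*}z_k\frac k{|k|}e_{-k}\Big|^2\Big\rangle\le\lambda^{-1}\sum_{k\in Q_r^*}|z_k|^2,
\]
and likewise for $\rho$. Both matrices therefore have operator norm at most $\lambda^{-1/2}$. By~\eqref{e:brackets},
\begin{equation}\label{e:reverse}
\sum_{k,l\in Q_r^*}\omega_{kl}^2|\hat u(k-l)|^2=\|\mathsf X^*\mathsf X-\mathsf X'^*\mathsf X'\|_{\HS}^2\le\frac4\lambda\|\mathsf X-\mathsf X'\|_{\HS}^2=\frac4\lambda\sum_{k\in Q_r^*}a_k .
\end{equation}

Fix $\alpha\in(1,2)$, and put $r^+:=\lceil\alpha r\rceil$, so that $r+1\le r^+\le2r$. We claim that, for every $p\in Q_{r^+}\setminus Q_r$, the coefficient of $|\hat u(p)|^2$ on the left of~\eqref{e:reverse} is at least $cr^d$, with $c=c(\alpha,d)$. To see this, consider the pairs $k=\lceil p/2\rceil+q$ and $l=k-p$, where $q\in\Z^d$ and the rounding is componentwise. For $q=0$ they lie in $Q_r^*$ and satisfy $k\cdot l<0$, because $2\le|p|_\infty\le2r$. This settles any bounded range of $r$. For large $r$ and $|q|\le c'r$, with $c'=c'(\alpha,d)$ small, they still lie in $Q_r^*$, and $\omega_{kl}\le-1/2$. This proves the claim.

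We combine the claim with~\eqref{e:reverse} and~\eqref{e:energy}, and use $r^d\le N$. For $t\le T$, this yields
\[
c\,r^dN^{-1}I(r^+,t)\le I(r,t)+\E\big[\one_{\{t<\tau\}}\|\Pi_ru_t\|^2\big]+CN\pi_N .
\]
We integrate over a time interval $[t,t+\ell]\subset[0,T]$ with $\ell\le1$. As $I$ is nondecreasing in time, we obtain
\begin{equation}\label{e:step}
I(r,t+\ell)\ge c\,\ell\,r^dN^{-1}I(r^+,t)-CN\pi_N,\qquad1\le r\le K,
\end{equation}
where we may assume $c\le1$.

\emph{Lower bound.} Let $r_0:=R$ and $r_{j+1}:=r_j^+$. Let $n$ be the first index with $r_n>K$, and put $\ell:=T/(2n)$. Iterating~\eqref{e:step} gives
\[
I(R,T)\ge(c\ell)^n\Big(\prod_{j<n}\frac{r_j^d}N\Big)I(K+1,T/2)-CnN\pi_N .
\]
For $|k|_\infty=K+1$ we have $\hat u_t(k)=\hat\mu_t(k)$. By independence of the particles, this variable has variance $(1-e^{-2|k|^2t})/N$. Hence $I(K+1,T/2)\ge c/N$. Moreover, $n\log(c\ell)=O(\log N\log\log N)$. By~\eqref{e:sum}, we conclude that
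\[
\liminf_{N\to\infty}\frac{\log\mathcal E_N}{(\log N)^2}\ge-\frac{2\theta-d}{2\theta^2\log\alpha}.
\]
It remains to let $\alpha\uparrow2$.
\end{proof}

\begin{rem}
To leading logarithmic order, $\mathcal E_N$ is the product of the factors $r^d/N$ over the dyadic frequencies $r\le K$. Each factor is, up to a constant, the inverse of the number of particles in a cell of side $1/r$. The unresolved modes thus reach the large scales through the covariance of the noise, one octave at a time, and no adapted coupling can prevent this.
\end{rem}

\begin{rem}\label{r:limits}
All our results need a smooth interaction and a density which is bounded away from zero. Some condition of the latter kind is unavoidable for spectral regularisations, since even the weak error can be of polynomial size near a vacuum~\cite{DDP}. For this reason we do not cover Langevin dynamics with unbounded Maxwellian velocities, whose phase-space density vanishes at infinity. Nor do we justify the low-temperature closure of the momentum flux used in~\cite{CSZ2}. The exponentially long times needed to cross a free energy barrier of order one are also beyond the reach of Theorem~\ref{t:main}.
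\end{rem}

\end{document}
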